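\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Non-negative solutions of the inviscid dyadic model.\\
A short proof of well-posedness.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbato and Morandin that the
inviscid dyadic model with coefficients $k_n=2^{\beta n}$ has exactly
one solution, for every $\beta>0$ and every non-negative initial
condition in $l^2$. The proof needs no regularity estimate: by the
energy balance alone, two distinct solutions would produce a sequence
which grows doubly exponentially and is also $O(k_n)$. We then show,
separately, that $\sup_nk_n\int_0^\infty X_n^3\,dt<\infty$ for every
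$\beta$, and that $\sup_nk_n^{1/3}X_n(t)\leq Ct^{-1/2}$ for all $t>0$
when $\beta>\frac32$.
\end{abstract}

\section*{Introduction}
In the Euler equations the nonlinear term carries energy towards high
frequencies. This cascade may ruin the regularity of a solution, and
with it the usual route to uniqueness, which controls the difference
of two solutions through the regularity of one of them.

The inviscid dyadic model, system~\eqref{e:dyadic} below, is one of
the simplest settings where this happens. It goes back to
\cite{DesNov} and~\cite{KatPav}; see~\cite{CheDaiFri} for a survey.
Its unknown $X_n$ stands for the size of the velocity at frequencies
near $2^n$, and the coefficient $k_n=2^{\beta n}$ sets the speed of the
exchange between neighbouring components.

What is known about uniqueness depends on the signs. Negative
components can draw energy from infinity, and then uniqueness may
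fail~\cite{BarFlaMorTAMS}. Non-negative solutions lose both regularity
and energy in finite time~\cite{BarFlaMorTAMS,CheFriPav}, and yet they
are unique. This was proved for $\beta\leq1$ by Barbato, Flandoli and
Morandin~\cite{BarFlaMorCRAS}, and for all $\beta$ by Barbato and
Morandin~\cite{BarMor}.

Both proofs differentiate $\sum_{n\leq N}2^{-n}(Y_n-X_n)^2$, where $X$
and $Y$ are two solutions. The result is a dissipative term, which is
discarded, plus a boundary term. To control the latter, \cite{BarMor}
shows that $k_N\int_0^TX_N^3\,dt=O(N)$. This requires a bound on the
measure of the level sets of $X_N$, obtained from three kinds of
stopping times and a transfinite induction. Filonov~\cite{Fil} extends
the argument to the viscous model, with a covering lemma in place of
the induction. Andreis et al.~\cite{And}, working with a forced model,
use an easier bound on $\int_0^TX_N^2\,dt$, which suffices for
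$\beta<3$. All the proofs we know for $\beta>1$ thus pass through a
regularity theorem.

Here we prove the theorem for all $\beta>0$ without such a step. We use
the algebraic cancellation of~\cite{BarFlaMorCRAS}, but on one
equation at a time, and we keep the dissipative term. The new
observation is that, by the energy balance, this term dominates the
\emph{square} of the outgoing term of the same equation. After a
normalization, what remains is the inequality
\[
u_{n+1}\geq u_n^2+c\,\bigl(Y_{n+1}(t)-X_{n+1}(t)\bigr)^2,\qquad u_0=1,
\]
with $c>0$, for a sequence which is trivially $O(k_n)$. This forces
$u_n\equiv1$ and $X=Y$.

Section~\ref{s:model} recalls the standard facts on positivity, energy
and existence, and Section~\ref{s:uniqueness} proves uniqueness. These
two sections are the whole proof, and they use no result from the
literature on the model.

Section~\ref{s:regularity} is a complement. It gives short proofs of
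the following bounds for non-negative solutions:
\begin{enumerate}
\item $\displaystyle\sup_nk_n\int_0^\infty X_n^3\,dt<\infty$ for every
  $\beta>0$;
\item $\displaystyle\sup_nk_n^{\frac13-\frac1{6\beta}}X_n(t)\leq
  Ct^{-1/3}$ for all $t>0$, if $\beta\geq\frac12$;
\item $\displaystyle\sup_nk_n^{\frac13}X_n(t)\leq Ct^{-1/2}$ for all
  $t>0$, if $\beta>\frac32$.
\end{enumerate}
The first removes the factor $N$ from the estimate of~\cite{BarMor}
quoted above, and the second improves the exponent
$\frac13-\frac1{3\beta}$ found there for $\beta\geq1$. For
$\beta=\frac52$ the third reaches the Onsager exponent, as conjectured
by Cheskidov and Zaya~\cite{CheZay}. We do not discuss the separate
result of~\cite{BarMor} on the eventual positivity of solutions with
negative components.

\section{Model}\label{s:model}
Fix $\beta>0$, and put $k_n=2^{\beta n}$ for $n\geq1$ and $k_0=0$. We
study the system
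\begin{equation}\label{e:dyadic}
X_n'=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\geq1,
\end{equation}
with the convention $X_0\equiv0$. We write $\|\cdot\|$ for the norm of
$l^2$, and $l^2_+$ for the set of $x\in l^2$ with $x_n\geq0$ for all
$n$.

\begin{defi}
We call $X=(X_n)_{n\geq1}$ a weak solution if each $X_n$ is
differentiable on $[0,\infty)$ and~\eqref{e:dyadic} holds.
\end{defi}

No sign or summability condition is imposed at positive times. By the
equations, each component is of class $C^1$.

\begin{prp}\label{p:basic}
Let $x\in l^2_+$. A weak solution exists, and every weak solution
satisfies, for all $n\geq1$ and $t\geq0$,
\begin{equation}\label{e:basic}
X_n(t)\geq0,\qquad \|X(t)\|\leq\|x\|,\qquad
\int_0^tk_nX_n^2X_{n+1}\,ds\leq\tfrac12\|x\|^2.
\end{equation}
\end{prp}
\begin{proof}
The function $X_n(t)\exp\bigl(k_n\int_0^tX_{n+1}\,ds\bigr)$ has
non-negative derivative, so $X_n\geq0$. Multiplying the $j$-th equation
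by $X_j$ and summing gives the energy balance
\begin{equation}\label{e:energy}
\sum_{j\leq n}X_jX_j'=-k_nX_n^2X_{n+1}.
\end{equation}
Hence $\sum_{j\leq n}X_j^2(t)+2\int_0^tk_nX_n^2X_{n+1}\,ds\leq\|x\|^2$,
and~\eqref{e:basic} follows.

For existence, solve the first $N$ equations with $X_{N+1}\equiv0$.
By~\eqref{e:energy}, $\sum_{n\leq N}X_n^2$ is constant. So the solution
is global, with $|X_n|\leq\|x\|$ and $|X_n'|\leq(k_{n-1}+k_n)\|x\|^2$
uniformly in $N$. By the Arzel\`a--Ascoli theorem and a diagonal
extraction, along a subsequence $N\to\infty$ every component converges
locally uniformly. The limit satisfies the integral form
of~\eqref{e:dyadic}, hence it is a weak solution.
\end{proof}

\section{Uniqueness}\label{s:uniqueness}
The following is Theorem~13 of~\cite{BarMor}, together with the case
$\beta\leq1$ from~\cite{BarFlaMorCRAS}.

\begin{thm}\label{t:main}
For every $\beta>0$ and every $x\in l^2_+$, system~\eqref{e:dyadic} has
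exactly one weak solution.
\end{thm}

Let $X$ and $Y$ be weak solutions with initial conditions $x,y\in
l^2_+$, and let $Z=Y-X$. Fix $t>0$ and a number $M>0$ with
$\|x\|^2,\|y\|^2\leq M$. For $n\geq0$ define
\[
A_n:=\int_0^tk_nZ_n(X_nX_{n+1}-Y_nY_{n+1})\,ds.
\]
All the components of $X$ and $Y$ lie in $[0,\sqrt M]$, so
\begin{equation}\label{e:trivial}
|A_n|\leq tM^{3/2}k_n.
\end{equation}

\begin{lem}\label{l:square}
For all $n\geq0$,
\begin{equation}\label{e:square}
A_{n+1}\geq2A_n+\frac{A_n^2}M+\frac{Z_{n+1}^2(t)-Z_{n+1}^2(0)}2.
\end{equation}
\end{lem}
\begin{proof}
Let $D_n:=\int_0^tk_nZ_n^2(X_{n+1}+Y_{n+1})\,ds$. Subtract the
equations for $Y_{n+1}$ and $X_{n+1}$, multiply by $Z_{n+1}$ and
integrate:
\[
\frac{Z_{n+1}^2(t)-Z_{n+1}^2(0)}2
=A_{n+1}-\int_0^tk_nZ_n(X_n+Y_n)(X_{n+1}-Y_{n+1})\,ds.
\]
The last integral equals $2A_n+D_n$, because
\[
(X_n+Y_n)(X_{n+1}-Y_{n+1})
=2(X_nX_{n+1}-Y_nY_{n+1})+Z_n(X_{n+1}+Y_{n+1}).
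\]
It remains to check that $D_n\geq A_n^2/M$. Apply the Cauchy--Schwarz
inequality to the pairs $(Z_n,Z_n)$ and $(X_n,-Y_n)$, with the
non-negative weights $(k_nX_{n+1},k_nY_{n+1})$. Together
with~\eqref{e:basic}, it gives
\[
A_n^2\leq D_n\int_0^tk_n(X_n^2X_{n+1}+Y_n^2Y_{n+1})\,ds\leq D_nM.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence is part of Proposition~\ref{p:basic}. For uniqueness, take
$y=x$ and put $u_n:=1+A_n/M$. Then $u_0=1$ and~\eqref{e:square} reads
\begin{equation}\label{e:u}
u_{n+1}\geq u_n^2+\frac{Z_{n+1}^2(t)}{2M}.
\end{equation}
By iteration and~\eqref{e:trivial}, for all $n,j\geq0$,
\[
1\leq u_n\leq(u_{n+j})^{2^{-j}}
\leq\bigl(1+t\sqrt M\,2^{\beta(n+j)}\bigr)^{2^{-j}}.
\]
The right-hand side tends to $1$ as $j\to\infty$, so $u_n=1$ for every
$n$. Now~\eqref{e:u} gives $Z_{n+1}(t)=0$ for all $n\geq0$. Since $t$
was arbitrary, $X=Y$.
\end{proof}

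The form of the coefficients was used only in the last limit. The same
proof therefore works for any $k_n\geq0$ such that
$\liminf_n2^{-n}\log(1+k_n)=0$.

The lemma also gives continuous dependence on the initial condition,
in the norm
\[
\|z\|_*^2:=\sum_{n\geq1}2^{-n}z_n^2.
\]
For $1\leq\beta<3$ this contraction property appears in~\cite{And}.

\begin{cor}\label{c:contraction}
If $X$ and $Y$ are the solutions starting from $x,y\in l^2_+$, then
$\|Y(t)-X(t)\|_*\leq\|y-x\|_*$ for all $t\geq0$.
\end{cor}
\begin{proof}
We have $Z_{n+1}^2(0)\leq M$. So if $A_n>M$, then~\eqref{e:square}
gives $A_{n+1}/M\geq(A_n/M)^2>1$, and iterating
contradicts~\eqref{e:trivial}. Hence $A_n\leq M$ for all $n$. Now drop
the term $A_n^2/M$ in~\eqref{e:square}, multiply by $2^{-n}$ and sum
over $0\leq n<N$:
\[
\sum_{n=1}^N2^{-n}\bigl(Z_n^2(t)-Z_n^2(0)\bigr)
\leq2^{1-N}A_N\leq2^{1-N}M.
\]
Let $N\to\infty$.
\end{proof}

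\section{Regularity of non-negative solutions}\label{s:regularity}
Nothing in this section is needed for Theorem~\ref{t:main}. Throughout,
$X$ is the solution with initial condition $x\in l^2_+$.

We begin with an integral bound. As in~\cite{Che,CheFriPav}, we produce
the cube $X_n^3$ by differentiating $X_nX_{n+1}$. As
in~\cite{And,FriGlaVic}, we use H\"older's inequality and the energy
balance to obtain a recursion in $n$. Repeated squaring then closes the
argument.

\begin{thm}\label{t:cubic}
For every $\beta>0$ and $n\geq1$,
\[
k_n\int_0^\infty X_n^3\,dt\leq3\cdot2^{\beta/3}\|x\|^2.
\]
\end{thm}
\begin{proof}
We may assume $x\neq0$. Write $\lambda=2^\beta$,
$f_n=k_nX_n^2X_{n+1}$ and $g_n=k_nX_n^3$. Discarding the non-negative
term $k_{n-1}X_{n-1}^2X_{n+1}$ in $(X_nX_{n+1})'$, we find
\begin{align*}
g_n&\leq(X_nX_{n+1})'+k_nX_nX_{n+1}^2+k_{n+1}X_nX_{n+1}X_{n+2}\\
&=(X_nX_{n+1})'+\lambda^{-1/2}f_n^{1/2}g_{n+1}^{1/2}
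+\lambda^{1/4}f_n^{1/2}f_{n+1}^{1/4}g_{n+2}^{1/4}.
\end{align*}
Fix $T>0$ and let $I_n:=2\|x\|^{-2}\int_0^Tg_n\,dt$.
By~\eqref{e:basic}, both $X_nX_{n+1}$ and $\int_0^Tf_n\,dt$ lie between
$0$ and $\frac12\|x\|^2$. So H\"older's inequality gives
\[
I_n\leq1+(I_{n+1}/\lambda)^{1/2}+(\lambda I_{n+2})^{1/4}.
\]
Since $\lambda>1$ and $1+6^{1/2}+6^{1/4}<6$, the numbers
$v_n:=I_n/(6\lambda^{1/3})$ satisfy
\[
v_n^2\leq\max\{1,v_{n+1},v_{n+2}\}.
\]
If $v_n>1$, then by induction for each $j$ there is $m\leq n+2j$ with
$v_m\geq v_n^{2^j}$. This is impossible for large $j$, because
$v_m\leq T\|x\|k_m$. Hence $v_n\leq1$, and we let $T\to\infty$.
\end{proof}

By Chebyshev's inequality, for any positive sequence $(a_n)$, the set
of times at which $X_n(t)>a_n$ for some $n$ has Lebesgue measure at
most
\[
3\cdot2^{\beta/3}\|x\|^2\sum_{n\geq1}k_n^{-1}a_n^{-3}.
\]
This recovers Theorem~10 of~\cite{BarMor}, with a smaller constant and
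without the assumption that $(a_n)$ is monotone.

We turn to bounds that hold at every time. They rest on an estimate of
$\|X'\|_*$. Zhang~\cite{Zha} recently showed that this quantity is
non-increasing along smooth solutions of the viscous model, and used it
to prove global regularity; the condition $\beta>\frac32$ occurs there
too. For $l^2$ initial conditions we estimate it from
Corollary~\ref{c:contraction}, by the scaling argument of B\'enilan and
Crandall~\cite{BenCra}. The idea of passing to an index $m$ with
$X_{m+2}\leq X_m$ comes from~\cite{BarMor}.

\begin{thm}\label{t:pointwise}
There is a constant $C$, depending only on $\beta$, such that for all
$t>0$
\begin{align}
\sup_nk_n^{\frac13-\frac1{6\beta}}X_n(t)&\leq C\|x\|^{2/3}t^{-1/3}
&&\text{if }\beta\geq\tfrac12,\label{e:point1}\\
\sup_nk_n^{\frac13}X_n(t)&\leq C\|x\|^{1/2}t^{-1/2}
&&\text{if }\beta>\tfrac32.\label{e:point2}
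\end{align}
\end{thm}
\begin{proof}
For $\alpha>1$, the function $\alpha X(\alpha t)$ is the solution
starting from $\alpha x$. By Corollary~\ref{c:contraction},
$\|\alpha X(\alpha t)-X(t)\|_*\leq(\alpha-1)\|x\|$. Divide by
$\alpha-1$ and let $\alpha\downarrow1$. Fatou's lemma gives
$\|X(t)+tX'(t)\|_*\leq\|x\|$, and therefore
\begin{equation}\label{e:derivative}
\|X'(t)\|_*\leq2\|x\|/t.
\end{equation}

From now on $t$ is fixed. Given $n$, choose $m\geq n$ such that
$X_m=\max_{j\geq n}X_j$; this is possible because $0\leq X_j\to0$. Use
in turn the equation for $X_{m+1}$, the inequality $X_{m+2}\leq X_m$
with~\eqref{e:energy}, and Cauchy--Schwarz with~\eqref{e:derivative}:
\begin{equation}\label{e:peak}
\begin{split}
k_mX_m^3&=X_mX_{m+1}'+k_{m+1}X_mX_{m+1}X_{m+2}\\
&\leq X_mX_{m+1}'-2^\beta\sum_{j\leq m}X_jX_j'
\leq\frac{K\|x\|}t\Bigl(\sum_{j\leq m}2^jX_j^2\Bigr)^{1/2},
\end{split}
\end{equation}
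where $K=2(\sqrt2+2^\beta)$. The last sum is at most $2^m\|x\|^2$. For
$\beta\geq\frac12$ we obtain
\[
2^{(\beta-\frac12)n}X_n^3\leq2^{(\beta-\frac12)m}X_m^3
\leq K\|x\|^2/t,
\]
which is~\eqref{e:point1}.

Now let $\beta>\frac32$ and $w_j:=k_j^{1/3}X_j$. Given $N$, take
$n\leq N$ with $w_n=\max_{j\leq N}w_j$, and choose $m$ as above. For
$n\leq j\leq m$ we have $w_j\leq w_m$ by the choice of $m$, and for
$j\leq n$ we have $w_j\leq w_n\leq w_m$. So~\eqref{e:peak} gives
\[
w_m^3\leq\frac{K\|x\|}t
\Bigl(\sum_{j\geq1}2^{(1-2\beta/3)j}\Bigr)^{1/2}w_m.
\]
The series converges and $w_N\leq w_n\leq w_m$, which
proves~\eqref{e:point2}.
\end{proof}

\end{document}
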